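\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\tm}{\mathfrak t}
\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\hat{\cal G}}
\newcommand{\vac}{|0\rangle}
\newcommand{\Av}{A^{({\rm vac})}}
\newcommand{\ad}{\mathop{\rm ad}}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}

\begin{document}

\title{The classification of multi-soliton solutions\\ in affine integrable hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the solutions of an affine integrable hierarchy that can be expanded about the vacuum in finitely many exponentials, for every affine Kac--Moody algebra and every graded Heisenberg subalgebra, and we prove that their tau-functions always truncate. The conjecture that all multi-solitons come from products of exponentials of eigenvectors is shown to hold when the underlying simple Lie algebra is of type $A$ or $C$, and to fail for every other type.
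\end{abstract}

This paper deals with a converse problem in the algebraic theory of solitons. The dressing method \cite{ZS,Wil} builds a solution of a zero-curvature hierarchy out of a vacuum and a constant element $\rho$ of a Kac--Moody group. If
\begin{equation}
\rho=e^{F_1}e^{F_2}\cdots e^{F_d},
\label{prod}
\end{equation}
where the $F_i$ are nilpotent common eigenvectors of the vacuum Lax operators, the tau-functions are finite sums of exponentials. Ferreira, Miramontes and S\'anchez Guill\'en \cite{Fer,FMS} conjectured that every multi-soliton arises in this way. The evidence comes from the known families of solutions, notably those of the sine-Gordon \cite{BB} and affine Toda equations \cite{OTU,KO,BCP}. We know of no general proof and of no counterexample. Here we determine all multi-solitons (statement I below), prove that Hirota's expansion terminates for all of them (II), and identify those of the form (\ref{prod}) (III). The conjecture turns out to be true precisely when the dual Coxeter number of the underlying simple Lie algebra exceeds its rank by one (IV).

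Let $\g$ be a complex simple Lie algebra of rank $r$, with dual Coxeter number $h^\vee$, adjoint group $G$, and invariant form $(\ ,\ )$ for which long roots have square length $2$. Let $\sigma$ be an automorphism of order $m$, let $\zeta=e^{2\pi i/m}$, and let $\g_j$ be the eigenspace of $\sigma$ for $\zeta^j$. A $\g$-valued function is \emph{equivariant} if $f(\zeta z)=\sigma f(z)$. The equivariant Laurent polynomials form the graded loop algebra $L=\bigoplus_j\g_jz^j$, with central extension
\begin{equation}
\G=L\oplus\C C,\qquad [f,g]_{\G}=[f,g]+\frac1m\Res_{z=0}(f',g)\,dz\;C .
\label{km}
\end{equation}
Every affine algebra $X_r^{(k)}$, with any of its standard gradations, is obtained in this way from $\g$ of type $X_r$ \cite[Ch.~8]{Kac}.

The vacuum is specified by a $\sigma$-stable Cartan subalgebra $\h$, with torus $T\subset G$ and root vectors $E_\alpha$. The algebra $\s=\bigoplus_j(\h\cap\g_j)z^j$ lifts to a graded Heisenberg subalgebra of $\G$. The homogeneous and principal ones are included, as are all those of \cite{KP}. The space of times is a vector space $\tm$ with $\s_{>0}\subseteq\tm\subseteq\s$. Thus all positive flows are present, as in the generalized Drinfeld--Sokolov hierarchies \cite{GHM}, and negative flows, as in the Toda hierarchies, may be present too. For $b\in\tm$, let $\partial_b$ be the derivative along $b$ of a function of $t\in\tm$. The equations are
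\begin{equation}
[\partial_b-A_b\,,\,\partial_{b'}-A_{b'}]=0,\qquad b,b'\in\tm ,
\label{zc}
\end{equation}
where $A_b\in L$ is linear in $b$, and the vacuum is $\Av_b=b$. The central term will be restored when we come to tau-functions. Gauge transformations are written
\[
(\Theta\cdot A)_b=\Theta A_b\Theta^{-1}+\partial_b\Theta\,\Theta^{-1}.
\]

We shall often use an interpolation property. If $a_1,\dots,a_n\in\C^*$ have distinct $m$-th powers, any finite number of Taylor coefficients of $b\in\s_{>0}$ at these points can be prescribed in $\h$. Indeed, take an $\h$-valued polynomial $p$ with these coefficients, vanishing at $0$ and to high order at the other points $\zeta^ja_k$, and put $b(z)=\sum_{j=0}^{m-1}\sigma^{-j}p(\zeta^jz)$. In particular the linear forms
\begin{equation}
\omega_{\mu,a}(b)=\mu(b(a)),\qquad \mu\in\h^*,
\end{equation}
satisfy $\sum_k\omega_{\mu_k,a_k}=0$ only if all the $\mu_k$ vanish.

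The term multi-soliton is not given a formal definition in \cite{Fer}. We define it by the ansatz from which Hirota's method starts \cite{Hir}. Choose finitely many linear forms on $\tm$ whose real parts are positive at some $b_0\in\tm$, and let $\Gamma$ be the set of their non-empty sums, with repetitions allowed. A \emph{multi-soliton} is a formal solution of (\ref{zc}) of the form
\begin{equation}
A_b=b+\sum_{\omega\in\Gamma}e^{\omega(t)}A_{b,\omega},\qquad A_{b,\omega}\in L .
\label{ansatz}
\end{equation}
Nothing is assumed about convergence, termination, or membership of a dressing orbit. Solutions with polynomial dependence on the times, such as the multiple-pole ones, are not included.

We call ${\rm Re}\,\omega(b_0)$ the order of $\omega$. Only finitely many $\omega\in\Gamma$ have order below a given bound, so one can argue by induction on it. For a Lie algebra $\mathfrak k$, let $\mathfrak k_\Gamma$ consist of the series $\sum_{\omega\in\Gamma}e^{\omega}Y_\omega$ with $Y_\omega\in\mathfrak k$. The Campbell--Hausdorff formula makes $\exp\mathfrak k_\Gamma$ a group. If $\mathfrak k$ is the vector space direct sum of subalgebras $\mathfrak k'$ and $\mathfrak k''$, induction on the order gives a unique factorization $\exp\mathfrak k_\Gamma=\exp\mathfrak k'_\Gamma\,\exp\mathfrak k''_\Gamma$. Two multi-solitons are gauge equivalent if they are related by an element of $\exp L_\Gamma$.

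We now describe the data of the classification. An element $X=\sum_{\alpha\in S}q_\alpha E_\alpha$, with all $q_\alpha\ne0$, is \emph{admissible} if ${\rm Re}\,\alpha(h_0)>0$ for some $h_0\in\h$ and all $\alpha\in S$, and if
\begin{equation}
\bigl[[h,X],[h',X]\bigr]=0\qquad\text{for all }h,h'\in\h .
\label{adm}
\end{equation}
Equation (\ref{adm}) says that the elements $h+u^{-1}[h,X]$ commute, $u$ being a parameter. Let $\n$ be the span of the $E_\alpha$ with ${\rm Re}\,\alpha(h_0)>0$. There is a unique $\gamma_X(u)$, polynomial in $u^{-1}$ and with values in $\exp\n$, such that
\begin{equation}
\gamma_X^{-1}\,h\,\gamma_X=h+u^{-1}[h,X]\qquad\text{for all }h\in\h .
\label{gam}
\end{equation}
Indeed, $\ad h_0$ is invertible on $\n$, so $g\mapsto g^{-1}h_0g$ is an isomorphism of varieties from $\exp\n$ to $h_0+\n$. This solves (\ref{gam}) uniquely for $h=h_0$. For any other $h$, the element $\gamma_X(h+u^{-1}[h,X])\gamma_X^{-1}$ lies in $h+\n$ and commutes with $h_0$, so it equals $h$. The same argument applies to the subalgebra generated by the $E_\alpha$, $\alpha\in S$, and shows that $\log\gamma_X=X/u+O(u^{-2})$ takes values in it. If $[X,[X,h]]=0$ for all $h$, then (\ref{adm}) holds and $\gamma_X=e^{X/u}$.

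\emph{Soliton data} consist of points $a_1,\dots,a_n\in\C^*$ with distinct $m$-th powers, and of non-zero admissible elements $X_1,\dots,X_n$. The pairs are unordered, and $(a,X)$ is identified with $(\zeta a,\zeta\sigma X)$. We put
\begin{equation}
X_k(t)=\sum_\alpha q_{k,\alpha}\,e^{\omega_{\alpha,a_k}(t)}E_\alpha,\qquad
u_k=z-a_k,\qquad \gamma_k=\gamma_{X_k(t)}(u_k).
\label{data}
\end{equation}
By interpolation, the exponents in (\ref{data}) have positive real parts at a common $b_0$, so they lie in some $\Gamma$. Let $\cal P$ be the Lie algebra of equivariant rational functions that vanish at $\infty$ and have poles only at the points $\zeta^ja_k$. Our first result is the following.

\medskip\noindent
{\bf (I)} {\it For any soliton data there is a unique $\Theta\in\exp{\cal P}_\Gamma$ such that $\Theta\gamma_k$ is regular at $a_k$ for every $k$. The connection $\Theta\cdot\Av$ is a multi-soliton, and every multi-soliton is gauge equivalent to exactly one of these. The series $\Theta$ sums to a rational function of $z$ and of the exponentials in (\ref{data}).}
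\medskip

To prove it, we first show that any multi-soliton is a gauge transform of the vacuum if poles are allowed. Let $\cal K$ be the Lie algebra of all equivariant rational functions. For $\omega\in\Gamma$, put $D_b=\omega(b)-\ad b$. Its eigenvalues are $\omega(b)$ and the $\omega(b)-\alpha(b(z))$. Each of them vanishes identically in $z$ only for $b$ in a proper subspace of $\tm$, so some $D_{b_1}$ is invertible on $\cal K$.

Consider a flat connection $b+\sum e^\omega B_{b,\omega}$ with coefficients in $\cal K$, and an exponent $\omega$ of the lowest order present. Flatness gives $D_bB_{b',\omega}=D_{b'}B_{b,\omega}$. Since the $D_b$ commute, $Y=D_{b_1}^{-1}B_{b_1,\omega}$ satisfies $D_bY=B_{b,\omega}$ for all $b$, and the transformation $\exp(-e^\omega Y)$ removes this term. By induction, any multi-soliton equals $\Theta\cdot\Av$ with $\Theta\in\exp{\cal K}_\Gamma$. This $\Theta$ is unique, because a lowest coefficient $Y$ of a transformation fixing the vacuum satisfies $D_{b_1}Y=0$.

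Next we find which singularities $\Theta$ can have. Fix $a\in\C^*$, put $u=z-a$, and factorize $\Theta=\kappa\gamma^{-1}$, where $\kappa$ is regular at $a$ and
\[
\log\gamma=\sum_\omega e^\omega Y_\omega,\qquad Y_\omega\in u^{-1}\g[u^{-1}].
\]
Then $\Theta\cdot\Av$ is regular at $a$ if and only if
\begin{equation}
B_b=\gamma^{-1}b\,\gamma-\gamma^{-1}\partial_b\gamma\quad\text{is regular at $u=0$ for all }b\in\tm .
\label{loc}
\end{equation}
We claim that (\ref{loc}) holds exactly when $\gamma=\gamma_{X(t)}$ for an admissible $X$, possibly zero, with $X(t)$ as in (\ref{data}). If $\gamma$ has this form, then $\partial_b\gamma=[b(a),\gamma]$. Hence $B_b=b(a)+\gamma^{-1}(b-b(a))\gamma$, which is regular by (\ref{gam}).

Conversely, assume (\ref{loc}). Every exponent in $\log\gamma$ is then of the form $\omega_{\mu,a}$. If not, let $\omega$ be an exception of lowest order. It is not a sum of lower exponents of $\log\gamma$, so the coefficient of $e^\omega$ in $B_b$ is just $-D_bY_\omega$. The most singular coefficient $y$ of $Y_\omega$ then satisfies $[b(a),y]=\omega(b)y$ for all $b$. Thus $y$ is a root vector and $\omega=\omega_{\alpha,a}$, a contradiction.

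It follows that $\partial_b\gamma=0$ whenever $b(a)=0$, and for such $b$ the series $\gamma^{-1}b\gamma$ is regular. Choosing $b$ equal to $uh$ up to an arbitrarily high power of $u$, we find, coefficient by coefficient, that $u\gamma^{-1}h\gamma$ is regular. Therefore
\begin{equation}
\gamma^{-1}h\,\gamma=h+u^{-1}[h,X(t)],\qquad h\in\h,
\label{loc2}
\end{equation}
where $X(t)$ is the coefficient of $u^{-1}$ in $\log\gamma$. Now take any $b$ and put $h=b(a)$. By (\ref{loc}) and (\ref{loc2}), $\gamma^{-1}h\gamma-\gamma^{-1}\partial_b\gamma$ is regular. It differs from $h$ by negative powers of $u$, so it equals $h$, and $\partial_b\log\gamma=[b(a),\log\gamma]$. Hence $Y_\omega$ has $\h$-weight $\mu$ when $\omega=\omega_{\mu,a}$, and $\mu$ is a root whose real part is positive at $h_0=b_0(a)$. So $X(t)$ has the form (\ref{data}). The elements (\ref{loc2}) commute, which gives (\ref{adm}), and the uniqueness in (\ref{gam}) gives $\gamma=\gamma_{X(t)}$. This proves the claim.

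We can now assemble the local results. One has ${\cal K}=L\oplus{\cal K}_0$, where ${\cal K}_0$ consists of the functions that are regular at $0$ and vanish at $\infty$. So each gauge class of multi-solitons has exactly one member with $\Theta\in\exp({\cal K}_0)_\Gamma$. The claim attaches an admissible $X$ to each $a\in\C^*$, compatibly with equivariance. If $X\neq0$, some $\omega_{\alpha,a}$ lies in $\Gamma$. Since $\Gamma$ spans a finite-dimensional space, this happens for finitely many $a$. We thus obtain soliton data, and $\Theta\in\exp{\cal P}_\Gamma$.

In the other direction, partial fractions give
\begin{equation}
\bigoplus_k\g((u_k))={\cal P}\oplus\bigoplus_k\g[[u_k]] .
\label{pf}
\end{equation}
For given data there is therefore a unique $\Theta\in\exp{\cal P}_\Gamma$ with $\gamma_k=\Theta^{-1}\kappa_k$ and $\kappa_k$ regular. By the claim and equivariance, $\Theta\cdot\Av$ has no poles in $\C^*$, so it is a multi-soliton.

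It remains to sum the series. In the adjoint representation $\Theta=\kappa_k\gamma_k^{-1}$ has poles of bounded order, and so does its inverse. Hence $\Theta=1+\sum P_{jkl}(z-\zeta^ja_k)^{-l}$ is a finite sum, with matrices $P_{jkl}$ over the integral domain $\C\oplus\C_\Gamma$. The regularity of the $\Theta\gamma_k$, together with the corresponding conditions at the points $\zeta^ja_k$, is a finite linear system for the $P_{jkl}$, whose coefficients are polynomials in the exponentials. If $\tilde\Theta$ is any solution over the fraction field, then $\tilde\Theta\Theta^{-1}$ has no poles and equals $1$ at $\infty$, so $\tilde\Theta=\Theta$. By Cramer's rule the $P_{jkl}$ are rational in the exponentials. This completes the proof of (I).

Dressing matrices with poles on orbits of a finite group are classical \cite{ZS,Mik}, and were used in \cite{BJ} to find $A_r$ Toda solitons with extra parameters. Statement (I) determines which of them give multi-solitons, and shows that there are no other multi-solitons. Write $\Theta=e^Z$, and let $Z_\infty$ and $Z_0$ be the expansions of $Z$ at $\infty$ and $0$. Then $\Theta_-=e^{Z_\infty}$ and $\Theta_+=e^{Z_0}$ are the two dressing factors of \cite{Fer}. In particular, if $b$ has grade $N$, the grades of $A_b$ lie between $\min(0,N)$ and $\max(0,N)$, as required there.

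We now turn to the tau-functions, which are defined in \cite{Fer,FMS} as matrix elements of $\Theta_-^{-1}\Theta_+$. Let $M$ be an irreducible integrable highest-weight $\G$-module on which $C$ acts as $K>0$, and let $\overline M$ be the direct product of its graded components. Laurent series in $z$ act on $M$, and Laurent series in $z^{-1}$ act on $\overline M$.

\medskip\noindent
{\bf (II)} {\it For every multi-soliton there is a scalar series $\varphi$, independent of $M$, such that the operator $\rho(t)=\Theta_-^{-1}\Theta_+e^{\varphi C}$ from $M$ to $\overline M$ is a finite sum
\begin{equation}
\rho(t)=1+\sum_\omega e^{\omega(t)}\rho_\omega,\qquad [b,\rho_\omega]=\omega(b)\rho_\omega\quad(b\in\tm).
\label{trunc}
\end{equation}
Thus the solution is the dressing of the vacuum by $\rho(0)$, and all its tau-functions are finite sums of exponentials.}
\medskip

The proof uses the propagation of vacua of conformal field theory \cite{TUY,FBZ,HK}. We derive the genus zero case that is needed. Let $V$ be the level $K$ vacuum module of $\g((u))$, for the cocycle $\Res_{u=0}(f',g)du$. It is freely generated over $u^{-1}\g[u^{-1}]$ by a vector $\vac$ annihilated by $\g[[u]]$.

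For $f$ in the Lie algebra ${\cal A}=L\oplus{\cal P}$, let $f_k,f_0,f_\infty$ be its expansions at $a_k,0,\infty$. The differential $(f',g)dz$ is invariant under $z\mapsto\zeta z$. By the residue theorem, the cocycle (\ref{km}) of the expansions at $\infty$ is therefore the sum of the cocycles at $0,a_1,\dots,a_n$. So one and the same central extension of $\cal A$ acts on $V^{\otimes n}\otimes M$ and on $\overline M$. By (\ref{pf}) and the Poincar\'e--Birkhoff--Witt theorem, the first module is induced from the $\G$-module $\vac^{\otimes n}\otimes M$. Hence there is a unique linear map $\Phi:V^{\otimes n}\otimes M\to\overline M$ with
\begin{equation}
\Phi(\vac^{\otimes n}\otimes v)=v,\qquad
f_\infty\Phi(\xi)=\Phi\bigl((f_1+\dots+f_n+f_0)\xi\bigr),\quad f\in{\cal A}.
\label{ward}
\end{equation}
By uniqueness, adding a point that carries the vector $\vac$ does not change $\Phi$.

This map computes products of the currents
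\begin{equation}
J_x(c)=m\sum_{j\in\mathbb Z}x_{(j)}z^jc^{-j-1},\qquad x\in\g,\quad c\in\C^*,
\end{equation}
where $x_{(j)}$ is the component of $x$ in $\g_j$. Let $\pi(z)=\sum_{i=0}^{m-1}\sigma^{-i}x/(\zeta^iz-c)$. Its expansion at $\infty$ is the part $j<0$ of $J_x(c)$, and the part $j\ge0$ converges to $-\pi$ for $|z|<|c|$. For $|c|>\max|a_k|$, applying (\ref{ward}) to each term with $j\ge0$ gives
\begin{equation}
J_x(c)\Phi(\xi)=\pi_\infty\Phi(\xi)-\Phi\bigl((\pi_1+\dots+\pi_n+\pi_0)\xi\bigr)
=\Phi(xu^{-1}\vac\otimes\xi).
\label{ins}
\end{equation}
In the last member the extra factor sits at the point $c$, and the second equality is (\ref{ward}) for $n+1$ points. The matrix elements of (\ref{ins}) are rational in $c$, and their Laurent expansion at $a_k$ is
\begin{equation}
\sum_{j\in\mathbb Z}(c-a_k)^{-j-1}\,\Phi\bigl((xu_k^j)\,\xi\bigr).
\label{ope}
\end{equation}
Indeed, let $f=\Res_{c=a_k}(c-a_k)^j\pi\,dc\in{\cal A}$. Taking this residue commutes with all the expansions in (\ref{ins}), except for that of the term $x/(z-c)$ at $z=a_k$. Expanded first, this term has residue $-xu_k^j$ for $j\ge0$ and $0$ for $j<0$. Its contribution to $f$ is $0$ for $j\geq 0$ and $xu_k^j$ for $j<0$. In both cases the residue of $(c-a_k)^j\pi_k$ is $f_k-xu_k^j$, and (\ref{ward}) gives (\ref{ope}).

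Iterating (\ref{ins}), one sees that the matrix elements of $J_{x_1}(c_1)\cdots J_{x_d}(c_d)$ converge for $|c_1|>\dots>|c_d|$ to rational functions, with poles only on $c_i=0$ and $c_i^m=c_j^m$. As usual, products of currents are understood by this continuation. By (\ref{ope}), the singular part of $J_x(c)J_y(a)$ at $c=a$ is
\begin{equation}
\frac{K\,(x,y)}{(c-a)^2}+\frac{J_{[x,y]}(a)}{c-a}\,.
\label{sing}
\end{equation}
Also by (\ref{ope}), a product has no pole on $c_i=c_j$ if $[x_i,x_j]=0$ and $(x_i,x_j)=0$. A group of such currents, evaluated at a common point, is represented in $\Phi$ by the vector $\prod_i(x_iu^{-1})\vac$ at that point.

Integrability enters through two known facts. First, if $E$ is a long root vector, $(Eu^{-1})^{K+1}\vac$ generates a $\g$-module $U$ annihilated by $u\g[[u]]$, and the quotient $V'$ of $V$ by the submodule generated by $U$ is integrable \cite[\S10.4]{Kac}. Second, on integrable highest-weight modules of level $K$ of affine $sl_2$, the $(K+1)$-th power of the raising current vanishes \cite{LP}.

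These imply that $\Phi$ descends to $V'^{\otimes n}\otimes M$. The automorphism $\sigma$ preserves a Borel subalgebra and a Cartan subalgebra in it, so we may take for $E$ a highest root vector that is an eigenvector of $\sigma$. The modes of $E$ and of the opposite root vector are real root vectors of $\G$. They generate an affine $sl_2$, under which $M$ is a sum of integrable highest-weight modules of level $K$. Thus $J_E(a)^{K+1}=0$, as in \cite{OTU,KO,Li}. For one point this says that $\Phi((Eu^{-1})^{K+1}\vac\otimes M)=0$, and (\ref{ward}) with $f\in L$ extends this to $\Phi(U\otimes M)=0$. For $n$ points, $\Phi$ therefore vanishes when one factor is in $U$ and the others are $\vac$. It still vanishes after creation operators are applied to any of the factors, by (\ref{ward}) with $f\in\cal P$ and induction on their number.

We can now prove (II). Define
\begin{equation}
\rho(t)\,v=\Phi\bigl(\gamma_1\vac\otimes\dots\otimes\gamma_n\vac\otimes v\bigr).
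\label{rho}
\end{equation}
Each $\gamma_k$ is a finite product of factors $\exp(q\,e^{\omega_{\alpha,a_k}}E_\alpha u_k^{-j})$, and $E_\alpha u^{-j}$ is locally nilpotent on $V'$. So (\ref{rho}) is a finite sum of exponentials, with constant term $1$. By (\ref{loc}), $b_k\gamma_k\vac=\partial_b\gamma_k\vac$. No central term appears here, because the coefficient of $e^{\omega_{\mu,a_k}}$ in $\gamma_k^{-1}b\gamma_k-b$ has $\h$-weight $\mu\neq0$. Equation (\ref{ward}) with $f=b$ now gives $[b,\rho(t)]=\partial_b\rho(t)$, which is (\ref{trunc}). Finally, in the central extension of $\g((u_k))$ one has $e^{Z_k}\gamma_k=\kappa_ke^{\varphi_kC}$ for a scalar series $\varphi_k$, and $\kappa_k\vac=\vac$. Exponentiating (\ref{ward}) with $f=Z$, we get $\Theta_-\rho(t)=\Theta_+e^{\varphi C}$ with $\varphi=\sum_k\varphi_k$. This proves (II).

Let us now compare these solutions with (\ref{prod}). The $F_i$ are formal two-sided series with $[b,F]=\omega(b)F$ for $b\in\tm$. If $\omega$ vanishes on $\s_{>0}$, then $F$ is $\h$-valued up to a central term. Such a factor only rescales the others, and we leave it out. Otherwise, comparing the equations for $b$ and $z^mb$ shows that the loop part of $F$ is an eigenvector of multiplication by $z^m$. Call the eigenvalue $a^m$. The loop part is then $J_x(a)$ for some $x\in\g$. Since
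\[
[b,J_x(a)]=J_{[b(a),x]}(a)+(b'(a),x)\,C ,
\]
we conclude that $F=qJ_{E_\alpha}(a)$ and $\omega=\omega_{\alpha,a}$. As $J_x(a)=J_{\zeta\sigma x}(\zeta a)$, we may assume that points with the same $m$-th power coincide. The product (\ref{prod}) is \emph{defined} if every monomial of its expansion is regular at the given points. We call $X=\sum_{\alpha\in S}q_\alpha E_\alpha$ \emph{commutative} if the $E_\alpha$, $\alpha\in S$, commute with each other.

\medskip\noindent
{\bf (III)} {\it The solutions generated by the products (\ref{prod}) that are defined are exactly the multi-solitons whose $X_k$ are all commutative.}
\medskip

Indeed, $\G$ acts faithfully on $M$, so (\ref{sing}) shows that the monomial $F_iF_j$ is singular if the two factors sit at the same point and their root vectors do not commute. Suppose that this never happens, and let $X_k$ be the sum of the vectors $qE_\alpha$ sitting at $a_k$. Commuting root vectors are orthogonal for $(\ ,\ )$, so the product is defined. Their roots have non-negative scalar products, and hence lie in an open half-space. Thus $X_k$ is admissible and $\gamma_{X_k}=e^{X_k/u}$. By the rule stated after (\ref{sing}), the time evolution $\prod_i\exp(e^{\omega_i(t)}F_i)$ of (\ref{prod}) is the operator (\ref{rho}). Its Gauss decomposition is unique and is given by (II), so it generates the solution with data $(a_k,X_k)$. All commutative data clearly occur in this way.

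The conjecture has thus become a question about the finite system (\ref{adm}).

\medskip\noindent
{\bf (IV)} {\it If $h^\vee=r+1$, that is, if $\g$ is of type $A_r$ or $C_r$, every multi-soliton is gauge equivalent to one generated by a product (\ref{prod}). For every other $\g$, and for every choice of $\sigma$, $\h$ and $\tm$, there is a family of admissible $X$, of dimension at least $2h^\vee-r-3$, such that no multi-soliton with one of them among its data is generated by a product (\ref{prod}). This remains so if one allows translations of the times, analytic continuation in the times, and arbitrary gauge transformations that are Laurent polynomials in $z$.}
\medskip

So the conjecture holds for $A_r^{(1)}$, $A_r^{(2)}$ and $C_r^{(1)}$, including the coincidences $B_2=C_2$ and $D_3=A_3$, and it fails for all the other affine algebras.

For the first assertion, write an admissible $X$ as a matrix in the defining representation, with weights $\epsilon_i$. Its diagonal vanishes. Also $X_{ij}X_{ji}=0$, since opposite roots cannot both occur. The $(i,k)$ entry of (\ref{adm}) is $\sum_jX_{ij}X_{jk}\,(\epsilon_i-\epsilon_j)\wedge(\epsilon_i-\epsilon_k)=0$, that is,
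\begin{equation}
\sum_jX_{ij}X_{jk}\,(\epsilon_i-\epsilon_j)\in\C\,(\epsilon_i-\epsilon_k),\qquad i\neq k .
\label{mat}
\end{equation}
It suffices to show that every product $X_{ij}X_{jk}$ vanishes. The root components of $X$ then multiply to zero, so $X$ is commutative and (III) applies. For $sl_{r+1}$ this is immediate, because the $\epsilon_i-\epsilon_j$ with $j\ne i$ form a basis of $\h^*$.

For $sp_{2r}$ the indices are $\pm1,\dots,\pm r$, with $\epsilon_{-i}=-\epsilon_i$ and $X_{-j,-i}=-{\rm sgn}(ij)X_{ij}$. Take first $k=-i$ and $j\ne\pm i$. The coefficient of $\epsilon_j$ in (\ref{mat}) gives $X_{ij}X_{i,-j}=0$, which is the same as $X_{ij}X_{j,-i}=0$. Take next $k\ne\pm i$ and $j\ne\pm i,\pm k$. The coefficient of $\epsilon_j$ gives $X_{ij}X_{jk}=X_{i,-j}X_{-j,k}$. One side vanishes by the previous step, so both do. What is left of the sum in (\ref{mat}) is
\[
2X_{i,-i}X_{-i,k}\,\epsilon_i+X_{i,-k}X_{-k,k}\,(\epsilon_i+\epsilon_k).
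\]
The entries $X_{-i,k}$ and $X_{i,-k}$ belong to opposite roots, so at most one of the two terms is non-zero. Neither $\epsilon_i$ nor $\epsilon_i+\epsilon_k$ is a multiple of $\epsilon_i-\epsilon_k$, so both terms vanish.

For the second assertion, note that $h^\vee>r+1$ in all the remaining types. A long root $\beta$ grades $\g$ by the eigenspaces $\g_\beta^{(i)}$, $|i|\le2$, of $\ad\beta^\vee$. Here $\g^{(2)}_\beta=\C E_\beta$, and $\g^{(1)}_\beta$ has dimension $2h^\vee-4$. The roots of $\g^{(1)}_\beta$ fall into $h^\vee-2$ pairs $\{\alpha,\beta-\alpha\}$. Fix a long root $\theta$ and put
\begin{equation}
{\cal X}=\bigl\{X\in\g^{(1)}_\theta:\ [X,[X,h]]=0\ \text{ for all }h\in\h\bigr\}.
\label{X}
\end{equation}
Every $X\in\cal X$ is admissible, with $\gamma_X=e^{X/u}$. The bracket in (\ref{X}) is a multiple of $E_\theta$ and vanishes for $h=\theta^\vee$. So the cone $\cal X$ is cut out by $r-1$ equations, and each of its components has dimension at least
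\begin{equation}
2h^\vee-r-3\;>\;h^\vee-2 .
\label{dim}
\end{equation}

It is not enough to observe that a generic $X\in\cal X$ is not commutative. The same solution can have several expansions (\ref{ansatz}), valid in different asymptotic regions, and one of them might be a product. To exclude this we use the affine Grassmannian $G((u))/G[[u]]$, with base point $o$.

Let $\Theta$ belong to data containing $(a,X)$ with $X\in\cal X$, and let $\Theta'$ belong to commutative data. Translations of the times preserve both classes of data. By (I), for generic numerical $t$ both are rational functions of $z$ with values in $G$, and they satisfy their regularity conditions. Choose $b\in\s_{>0}$ such that no $\alpha(b(z))$ vanishes identically. Suppose that, on a segment $t+sb$ where $\Theta$ and $\Theta'$ are defined, the $b$-components of the two connections are related by a gauge transformation $\eta$ that is a Laurent polynomial in $z$.

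Then $\delta=\Theta^{-1}\eta^{-1}\Theta'$ satisfies $\partial_s\delta=[b,\delta]$. In a weight basis, its entries depend on $s$ through the factors $\exp\bigl(s(\mu-\nu)(b(z))\bigr)$. Since $\delta$ is rational in $z$ and $b(0)=0$, only entries with $(\mu-\nu)(b(z))\equiv0$ can be non-zero. So $\delta$ commutes with $b(z)$, and it takes values in $T$.

The regularity conditions at $a$ give $e^{X(t)/u}o=\delta\,e^{X'/u}o$, where $u=z-a$ and $X'$ is commutative, possibly zero. Write $\delta=u^\lambda\delta_0\delta_1$, with $\lambda$ a coweight, $\delta_0\in T$ and $\delta_1\in\exp u\h[[u]]$. By (\ref{gam}), $\delta_1$ fixes $e^{X'/u}o$, and $\delta_0$ only rescales the components of $X'$. Absorbing this rescaling, we get
\begin{equation}
y(X(t))=u^{\lambda+\theta^\vee}e^{X'/u}o,\qquad\text{where}\quad y(X):=e^Xu^{\theta^\vee}o=u^{\theta^\vee}e^{X/u}o .
\label{comp}
\end{equation}

The map $y$ embeds $\g^{(1)}_\theta$ in ${\cal Y}=G\,u^{\theta^\vee}o$. This orbit is the flag variety of the parabolic subalgebra $\bigoplus_{i\le0}\g_\theta^{(i)}$, so it is closed. Its $T$-fixed points are the $u^{\beta^\vee}o$ with $\beta$ long, and each has a $T$-stable open neighbourhood consisting of the points
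\begin{equation}
e^{Y_1+Y_2}u^{\beta^\vee}o=u^{\beta^\vee}e^{Y_1/u+Y_2/u^2}o,\qquad Y_i\in\g^{(i)}_\beta .
\label{cell}
\end{equation}
A one-parameter subgroup of $T$ contracts $X'$ to zero, and so moves the point (\ref{comp}) towards $u^{\lambda+\theta^\vee}o$. This limit lies in $\cal Y$. Hence $\lambda+\theta^\vee=\beta^\vee$ for a long root $\beta$, and the point (\ref{comp}) lies in the neighbourhood (\ref{cell}).

A $G$-valued polynomial $g$ in $u^{-1}$, equal to $1$ at $u=\infty$, is determined by $g\,o$. Therefore $Y_1=X'$ and $Y_2=0$. As $X'$ is commutative, it involves at most one root from each pair $\{\alpha,\beta-\alpha\}$. Let $\cal B$ be the set of points (\ref{cell}) with these properties, for all long $\beta$. It is $T$-stable, and it is a finite union of affine spaces of dimension $h^\vee-2$. We have shown that $y(X(t))\in\cal B$, and so $y(X)\in\cal B$. By (\ref{dim}) this is false for all $X$ in a dense open subset of $\cal X$, which proves (IV).

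The new data can be written down explicitly. Identify $\cal Y$ with the projectivized minimal nilpotent orbit, by sending the point (\ref{cell}) to the line through $W={\rm Ad}(e^{Y_1+Y_2})E_{-\beta}$. For $h\in\h$ one has
\[
(h,W)=\bigl([h,Y_2]+\tfrac12[Y_1,[Y_1,h]],\,E_{-\beta}\bigr).
\]
So $W$ has no Cartan component exactly when $Y_2=0$ and $[Y_1,[Y_1,\h]]=0$. For $\alpha$ a root of $\g^{(1)}_\beta$, the component of $W$ along $E_{\alpha-\beta}$ is a non-zero multiple of that of $Y_1$ along $E_\alpha$. Consequently, a minimal nilpotent $W$ with zero Cartan component and with all root components non-zero represents a point of $y({\cal X})$ outside $\cal B$.

For $so_8=\Lambda^2\C^8$, take a basis $v_{\pm1},\dots,v_{\pm4}$ with $(v_i,v_j)=\delta_{i,-j}$, take distinct numbers $\lambda_1,\dots,\lambda_4$, and put
\begin{equation}
W=\sum_{i=1}^4(v_i+c_iv_{-i})\;\wedge\;\sum_{i=1}^4\lambda_i(v_i+c_iv_{-i}),\qquad
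c_i=\prod_{j\ne i}(\lambda_i-\lambda_j)^{-1}.
\end{equation}
The two vectors span an isotropic plane, because $\sum_ic_i\lambda_i^p=0$ for $p=0,1,2$. So $W$ is minimal nilpotent. Its components along $v_i\wedge v_{-i}$ vanish and the other $24$ do not. The resulting $X$ has eight non-zero amplitudes. They form four pairs of solitons, each pair sitting exactly on a pole of (\ref{sing}), which is the fusing pole of \cite{OTU}. The relations (\ref{X}) among the amplitudes make the four resonant contributions cancel.

The failure of the conjecture does not depend on admitting singular or complex solutions. Take $\sigma=1$ and $\tm=\s_{>0}$. Let $G_c$ be a compact form of $G$, with Hermitian conjugation $\dagger$, for which the real span $\h_{\mathbb R}$ of the coroots is Hermitian. Restrict to real times, $t\in iz\,\h_{\mathbb R}[z]$, and consider the data $(a,X)$ and $(\bar a,-X^\dagger)$, with ${\rm Im}\,a\ne0$, $X\in\cal X$ and $y(X)\notin\cal B$. Since $G_c$ is transitive on $\cal Y$, there is a unique $G_c$-conjugate $H(t)$ of $\theta^\vee$ with
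\[
u^{H(t)}o=y\bigl(X(t)/(a-\bar a)\bigr),
\]
and it is real-analytic in $t$. Then
\begin{equation}
\Theta=\chi^{-H(t)}\chi^{\theta^\vee},\qquad \chi=\frac{z-a}{z-\bar a}\,.
\label{unit}
\end{equation}
Indeed, (\ref{gam}) gives $\chi^{\theta^\vee}e^{X(t)/u}o=y(X(t)/(a-\bar a))=\chi^{H(t)}o$, which is the regularity condition at $a$. The condition at $\bar a$ follows from $\Theta(\bar z)^\dagger=\Theta(z)^{-1}$. These conditions and $\Theta(\infty)=1$ determine $\Theta$, by Liouville's theorem. Dressing factors of this kind are well known \cite{ZS,Iva}; what matters here is the choice of $H$. Expanding (\ref{unit}) at infinity, we get
\begin{equation}
A_{izh}=izh+2\,{\rm Im}\,a\;[h,H(t)],\qquad h\in\h_{\mathbb R}.
\end{equation}
Any two of these operators form the Lax pair of the $N$-wave system for $G_c$. The fields are smooth and bounded for all real times. Along the flow of $izh$ with $h$ regular, the point $u^{H(t)}o$ tends exponentially fast to a $T$-fixed point in both directions, and there $H\in\h$. So the fields decay exponentially. This solution is real, regular and localized, its tau-functions are finite sums of exponentials, and it is not generated by any product (\ref{prod}).

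When $\g$ is simply laced, which covers all the twisted affine algebras, the conjecture has a simple repair. Fix a root $\nu$ and write $q_\alpha q_\beta[E_\alpha,E_\beta]=c_{\alpha\beta}E_\nu$ for $\alpha+\beta=\nu$. The $E_\nu$-component of (\ref{adm}) says that $\sum c_{\alpha\beta}(\alpha-\beta)$ is a multiple of $\nu$. Each $\alpha-\beta$ is orthogonal to $\nu$, so the sum vanishes. This says that $[X,[X,h]]=0$ for all $h$, and hence $\gamma_X=e^{X/u}$. By (\ref{rho}) and the rule stated after (\ref{sing}), all multi-solitons are then given by
\begin{equation}
\rho=\prod_{k=1}^n\exp J_{X_k}(a_k),\qquad [X_k,[X_k,\h]]=0 ,
\end{equation}
with the roots of each $X_k$ in an open half-space. At each point one must exponentiate a sum of eigenvectors that need not commute. For general $\g$ the corresponding formula is (\ref{rho}).

Throughout we have required the form (\ref{ansatz}) in all the positive times of the Heisenberg subalgebra, and the $F_i$ have been eigenvectors of all these flows. If only some flows are kept, the eigenvalues may become degenerate, which enlarges both the set of eigenvectors and the set of exponential solutions (see \cite{ACFGZ} for the Toda equations). We have not classified the solutions of such smaller systems.

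\end{document}
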